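\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Y}{\mathbb Y}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{{\boldsymbol d}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
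\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Iterated residues for all orbits of all quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the equivariant class of every orbit closure of every finite quiver as a sum of iterated residues. The generating functions are made of Segre classes attached to the filtrations of the representation. Conversely, the Segre numbers of any projective scheme can be read off from the class of a suitable orbit closure.
\end{abstract}

\maketitle

\section{Introduction}

The complex representations of a finite quiver with a fixed dimension vector form a vector space $V$, on which a product $\Gamma$ of general linear groups acts by change of basis. A representation $R$ determines an orbit $\Omega_R$. We study the quiver polynomial
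$$[\Om_R]\in H^*_\Gamma(V),$$
that is, the equivariant fundamental class of the orbit closure. It is the universal formula for the locus where a diagram of vector bundle maps becomes isomorphic to $R$, or to a degeneration of $R$. We make no assumption on the quiver or on $R$.

\smallskip

{\em History.} For quivers of type A there are several combinatorial formulas, see e.g.\ \cite{BF,KMS,KKR}. All Dynkin quivers are treated in \cite{FR,KS,Buch}. For Dynkin quivers Rim\'anyi \cite{Rim} wrote $[\Om_R]$ as an iterated residue, in the spirit of B\'erczi and Szenes \cite{BSz}. Allman \cite{All} found the K-theoretic version for Dynkin orbit closures with rational singularities. Both use Reineke's resolution \cite{Re1}, which rests on a decomposition of $R$ into rigid summands. Most representations of a quiver of infinite type have no such decomposition.

Beyond Dynkin type, formulas exist for particular families. The matrix orbit closures of Berget and Fink \cite{BeF1,BeF2} belong to star quivers with one-dimensional spaces at the leaves. On a fine moduli space of stable representations the class of a point is a Porteous class \cite{BeFr}, see also \cite{KW}; this does not see the unstable boundary of the orbit. The work closest to ours in method is that of Aluffi and Faber on orbits of plane curves \cite{AF}, and of Deopurkar on orbits of $GL(2)$ \cite{Deo}. They compactify the group and resolve the orbit map, and Deopurkar then applies localization.

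\smallskip

{\em Results.} Our main result, Theorem \ref{thm:main}, is an iterated residue formula for $[\Om_R]$ that holds for every representation of every quiver. The quiver may be wild or have oriented cycles, and $R$ may be arbitrarily special. As in \cite{Rim}, the answer is a polynomial in the Chern classes of one virtual bundle for each vertex.
\begin{itemize}
\item The formula has one term for each type of filtration of $R$. The denominators of Rim\'anyi's interference factors are replaced by mixed Segre classes of explicit ideals on a product of flag varieties.
\item When the varieties of filtrations are not too large, these Segre classes are explicit products (Corollary \ref{cor:small}). For special $R$ they remain geometric input. This cannot be avoided: the Segre numbers of every projective scheme are values of standard linear functionals on a quiver polynomial (Theorem \ref{thm:univ}).
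\item A K-theoretic version holds for all quivers. It gives the class of the structure sheaf whenever $\Om_R$ has rational singularities (Theorem \ref{thm:K}).
\end{itemize}
Our formulas contain signs, and we make no positivity claims.

The proof has two steps. First we localize on the space of complete collineations (see \cite{Th}; this space is related to generic torus orbits in \cite{Lian}). Then a cancellation between neighbouring types of filtrations turns the fixed point sum into a sum of iterated residues.

\section{Characteristic classes and the residue operation}

Let $Q$ be a finite quiver with vertex set $Q_0$. Fix a dimension vector $e\ne0$, and put $n=\sum e_i$, $E_i=\C^{e_i}$, $E=\oplus E_i$. Then
$$V=\bigoplus_{a:i\to i'}\Hom(E_i,E_{i'}),\qquad \Gamma=\prod_i GL(E_i).$$
The Euler form is $\langle d,d'\rangle=\sum_i d_id'_i-\sum_{a:i\to i'}d_id'_{i'}$. The word {\em graded} refers to the grading by $Q_0$, unless we say otherwise. Euler classes are denoted by $\eu$.

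Let $\mathcal B_i$ be the standard basis of $E_i$, let $\mathcal B=\sqcup\mathcal B_i$, and write $i(b)=i$ for $b\in\mathcal B_i$. The diagonal torus $T\subset\Gamma$ acts on $b$ with weight $x_b$. The $x_b$ with $b\in\mathcal B_i$ are the Chern roots of the tautological bundle $\E_i$ on $B\Gamma$, and $H_\Gamma^*(V)$ is the ring of polynomials symmetric in each of these sets of variables. Put $\M_i=\oplus_{a:i'\to i}\E_{i'}$ and
\begin{equation}\label{eq:Psi}
\Psi_i(u)=\frac{\prod_{a:i'\to i}\prod_{b\in\mathcal B_{i'}}(u-x_b)}{\prod_{b\in\mathcal B_i}(u-x_b)}
=u^{\rk\M_i-e_i}\sum_{p\ge0}\frac{c_p(\M_i^*-\E_i^*)}{u^p}.
\end{equation}

\begin{definition}
Let $f$ be a rational function of $z_1,\dots,z_k$ and of some cohomology classes of positive degree. Expand it in the range where these classes are small compared to $z_1$, and $|z_1|\ll\dots\ll|z_k|$. The {\em iterated residue} $\Res f$ is the coefficient of $(z_1\cdots z_k)^{-1}$.
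\end{definition}

Up to a shift of exponents, multiplying by functions $\Psi_i$ and applying $\Res$ is the operation $\boldsymbol C$ of \cite{Rim}. The ordinary residue at a point is denoted by $\res$. For alphabets $\A,\A'$ we abbreviate $(\A'-\A)=\prod_{u'\in\A'}\prod_{u\in\A}(u'-u)$.

\section{Flags in a representation, and their Segre classes}

\subsection{Flags}
Fix a representation $R=(R_i,\phi_a)$ of dimension vector $e$. We also write $R$ for the graded space $\oplus R_i$, and we put
$$h=\dim\End_Q(R).$$
A {\em type} is a sequence $\dd=(d_1,\dots,d_k)$ of nonzero dimension vectors with sum $e$. Let $\Fl_\dd$ be the variety of flags $0=F_0\subset\dots\subset F_k=R$ of graded subspaces for which $F_j/F_{j-1}$ has dimension vector $d_j$. It is a product of ordinary flag varieties. Let $\Y_{ji}$ be the alphabet of Chern roots of the bundle $(F_j/F_{j-1})_i$.

For $1\le j<l\le k$ let $J_{jl}\subset\OO_{\Fl_\dd}$ be the ideal of the common zero scheme of the maps $F_j\to R/F_{l-1}$ induced by the $\phi_a$. The sum of these ideals defines the scheme $\Fl_\dd(R)$ of {\em filtrations}, that is, of flags of subrepresentations.

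\subsection{Segre classes}\label{sec:segre}
Let $\epsilon_1,\dots,\epsilon_{k-1}$ be the standard basis of $\Z^{k-1}$, and let $v_{jl}=\epsilon_j+\dots+\epsilon_{l-1}$. For $\nu\in\Z^{k-1}$ define a linear form and an ideal by
$$\ell_\nu=\sum_j\nu_j(z_{j+1}-z_j),\qquad J(\nu)=\sum_m\ \prod_{j<l}J_{jl}^{m_{jl}}.$$
Here $m$ runs over the collections of nonnegative integers with $\sum m_{jl}v_{jl}\ge\nu$ in each coordinate.

Choose a complete rational simplicial fan $\Sigma$ in $\mathbb R^{k-1}$ such that every cone spanned by some of the vectors $v_{jl}$ and $-\epsilon_j$ is a union of cones of $\Sigma$. This choice involves only $k$. A {\em ray} will mean the primitive vector on a one-dimensional cone. Choose a proper birational map $\pi$ from a smooth variety to $\Fl_\dd$ such that, for each ray $\mu$ with $J(\mu)\ne0$, the ideal $J(\mu)$ pulls back to the ideal of a divisor $H_\mu$.

\begin{definition}
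The {\em Segre class of $R$ of type $\dd$} is
\begin{equation}\label{eq:s}
s_\dd(R)=\sum_\gamma|\det\gamma|\cdot\pi_*\prod_{\mu\text{ ray of }\gamma}\frac1{\ell_\mu+H_\mu}\ \in H^*(\Fl_\dd)\otimes\mathbb Q(z_1,\dots,z_k).
\end{equation}
The sum is over the maximal cones of $\Sigma$ all of whose rays satisfy $J(\mu)\ne0$, and $\det\gamma$ is the determinant of the rays.
\end{definition}

The push-forwards of monomials in the $H_\mu$ are mixed Segre classes, cf.\ \cite{KT}. Sums of a similar shape compute Segre classes of monomial schemes \cite{Alu}. We will see in Section \ref{sec:sigma} that $s_\dd(R)$ is independent of the choices, and that it is zero if $R$ has no filtration of type $\dd$.

\begin{example}\label{ex:small}
For $k=1$ we have $s_\dd(R)=1$. For $k=2$ the scheme $\Fl_\dd(R)$ is a quiver Grassmannian, and
$$s_\dd(R)=-\sum_{c\ge0}\frac{s^c(\Fl_\dd(R),\Fl_\dd)}{(z_2-z_1)^{c+1}},$$
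where $s^c$ is the codimension $c$ part of the usual Segre class \cite[Ch.~4]{Ful}. For $k=3$ one can take the fan with the five rays $\pm\epsilon_1$, $\pm\epsilon_2$, $\epsilon_1+\epsilon_2$. The ideals to blow up are $J_{12}$, $J_{23}$ and $J_{12}J_{23}+J_{13}$.
\end{example}

\section{The main result}

\subsection{Generating functions}
For a type $\dd$ consider the shifted alphabets $\A_{ji}=\{z_j+y:y\in\Y_{ji}\}$, and define
\begin{itemize}
\item the Chern factor $\displaystyle\Psi_\dd=\prod_{j,i}\prod_{u\in\A_{ji}}\Psi_i(u)$;
\item the vertex factor $\displaystyle D_\dd=\prod_{j<l}\prod_i(\A_{li}-\A_{ji})$;
\item the arrow factor $\displaystyle B_\dd=\prod_{j<l}\prod_{a:i\to i'}(\A_{li'}-\A_{ji})$;
\item the linking factor $\displaystyle L_\dd=\prod_{j=1}^{k-1}(z_j-z_{j+1})$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every finite quiver and every nonzero representation $R$ we have
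\begin{equation}\label{eq:main}
[\Om_R]=\sum_\dd\Res\int_{\Fl_\dd}z_1^{h-1}\,s_\dd(R)\,D_\dd\,\Psi_\dd ,
\end{equation}
where $\dd$ runs over the types of the filtrations of $R$.
\end{theorem}

The statements of this section are proved in Section \ref{sec:proof}.

\begin{remark}\label{rem:stable}
The ideals $J(\nu)$ and the number $h$ depend only on the graded space $R$ and on the image of the path algebra in $\End_\C(R)$. Thus the generating function $z_1^{h-1}s_\dd(R)D_\dd$ of a module over a finite-dimensional algebra does not depend on the arrows chosen to generate the algebra. They enter only through the $\Psi_i$. Moreover, \eqref{eq:main} shows that $[\Om_R]$ is a polynomial with integer coefficients in the classes $c_p(\M_i^*-\E_i^*)$, even if $Q$ has oriented cycles.
\end{remark}

\begin{remark}
For $h=1$, the term $\Res\prod_i\Psi_i(z_1)^{e_i}$ of the trivial filtration is the Porteous class of the condition $\Hom_Q(N,R)\ne0$ on $N\in V$, as in \cite{KW,BeFr}. The other terms correct for homomorphisms that are not isomorphisms.
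\end{remark}

\begin{corollary}\label{cor:small}
Suppose that every nonempty $\Fl_\dd(R)$ with $k\ge2$ has dimension at most $\sum_{j<l}\langle d_j,d_l\rangle+k-2$. Then \eqref{eq:main} holds with
$$s_\dd(R)=\frac{B_\dd|_{z=0}}{B_\dd\,L_\dd}.$$
\end{corollary}

The number $\sum_{j<l}\langle d_j,d_l\rangle$ is the expected dimension of $\Fl_\dd(R)$, and $B_\dd|_{z=0}$ is its expected class, cf.\ \cite{CB,Fei}. So the corollary allows $\Fl_\dd(R)$ to be singular or nonreduced, and to have excess dimension up to $k-2$. The quotient $D_\dd/B_\dd$ that now appears in \eqref{eq:main} has the form of the interference factors of \cite{Rim}.

\subsection{Directed sums}
It is often more efficient to apply Theorem \ref{thm:main} to summands of $R$. The next statement is the product formula of the Cohomological Hall Algebra \cite{KoS,Rim2} in residue form. We include it to make the relation with \cite{Rim} precise.

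Suppose that $Q$ has no oriented cycles, and number the vertices so that they increase along arrows. Let $R=R^1\oplus\dots\oplus R^s$, where $\Ext^1_Q(R^p,R^q)=0=\Hom_Q(R^q,R^p)$ for $p<q$. As residue variables take alphabets $\U_{pi}$ of size $\dim R^p_i$, in the lexicographic order of $(p,i)$. Put $\delta(u_1,\dots,u_r)=\prod_ju_j^{r-j}\prod_{j<l}(u_l-u_j)$. Let $P_p$ be the polynomial $[\Om_{R^p}]$, with the $\U_{pi}$ substituted for the Chern roots.

\begin{proposition}\label{prop:sum}
We have
$$[\Om_R]=\Res\Bigg(\prod_pP_p\cdot
\frac{\prod_{p<q}\prod_i(\U_{qi}-\U_{pi})}{\prod_{p\le q}\prod_{a:i\to i'}(\U_{qi'}-\U_{pi})}
\prod_{p,i}\Big(\delta(\U_{pi})\prod_{u\in\U_{pi}}\Psi_i(u)\Big)\Bigg).$$
\end{proposition}

For a Dynkin quiver, a directed partition of the roots gives such a decomposition in which every $R^p$ has a dense orbit \cite{Re1}. Then every $P_p$ is $1$, and by \eqref{eq:Psi} the formula is the main theorem of \cite{Rim}. Theorem \ref{thm:main} supplies the numerators $P_p$ in all other cases.

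\section{Concrete calculations}

\subsection{Thin representations}
If all $e_i\le1$, then each $\Fl_\dd$ is a point, and $s_\dd(R)=1/L_\dd$ for every filtration. Hence
$$[\Om_R]=\sum_{F_\bullet}\Res\ \frac{z_1^{h-1}}{\prod_j(z_j-z_{j+1})}\prod_j\ \prod_{i:(F_j/F_{j-1})_i\ne0}\Psi_i(z_j),$$
summed over all filtrations. For instance, take the cycle $1\rightleftarrows2$, with a nonzero map from $1$ to $2$ and the zero map back. Then $\Psi_2=1/\Psi_1=(u-x_1)/(u-x_2)$. The two filtrations contribute $0$ and $x_1-x_2$, and the latter is the weight of the vanishing arrow.

\subsection{A special orbit of a wild quiver}
Let $Q$ have $m\ge3$ arrows from $1$ to $2$, let $e=(2,2)$, and let the $\phi_a$ span the upper triangular matrices. Then $h=1$. We write $01$ for $(0,1)$, and so on. The nonzero proper subrepresentations are all the graded subspaces of dimension $01$, $02$ or $12$, together with one of dimension $11$. The latter is a reduced point of $\PP^1\times\PP^1$.

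By \eqref{eq:s} we have $s_\dd(R)=O(z_k^{-1})$ for $k\ge2$. So for types ending in $10$ or $20$ the integrand is $O(z_k^{-2})$, and the residue vanishes. Put $P=\Psi_1\Psi_2$, and let $\eta$ be the point class of $\PP^1$. By Example \ref{ex:small}, the polynomial $[\Om_R]$ is the sum of the iterated residues of four functions:
\begin{align*}
(22):&\quad P(z_1)^2,\\
(01,21):&\quad \frac{\Psi_1(z_2)^2}{z_1-z_2}\int_{\PP^1}(z_2-z_1+2\eta)\Psi_2(z_1-\eta)\Psi_2(z_2+\eta),\\
(11,11):&\quad \frac{P(z_1)P(z_2)}{z_1-z_2},\\
(01,10,11):&\quad \frac{(z_3-z_1)\Psi_2(z_1)\Psi_1(z_2)P(z_3)}{(z_2-z_1)(z_3-z_2)^2}.
\end{align*}
To get the degree of $\Om_R$, set $\Psi_1=u^{-2}$ and $\Psi_2=u^{2m}/(u-1)^2$. For $m=3$ this gives $56-36-28+18=10$, and for $m=4$ it gives $220-200-110+100=10$.

As a check, $\Om_R$ is the ladder determinantal variety of rank one $4\times4$ matrices with the lower left $2\times2$ block erased. Its degree is the number of monotone lattice paths from the upper left to the lower right entry that avoid the block, which is $10$.

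\subsection{A nonreduced quiver Grassmannian}
Now let $m=2$, and let $R$ be given by the identity and a nilpotent $2\times2$ Jordan block. The subrepresentations are the same as above, but the special one is a double point, and $h=2$. So all four functions are multiplied by $z_1$, and the last two are doubled. Write $P=1+p_1/u+p_2/u^2+\cdots$. The residues are $p_1^2+2p_2$, $0$, $-2p_2$, $0$, and we get $[\Om_R]=(c_1(\E_2)-c_1(\E_1))^2$. This is the class of the two equations saying that $\det(\lambda\phi_1+\mu\phi_2)$ is a multiple of $\lambda^2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $0\to\mathcal K\to\mathcal W\xrightarrow{g}\mathcal W'\to0$ be an exact sequence of equivariant vector bundles. If $g$ maps an invariant closed subvariety $C\subset\mathcal W$ isomorphically onto a closed subvariety $C'$, then $[C]=\eu(\mathcal K)\,g^*[C']$.
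\end{itemize}
Indeed, $C$ is cut out in $g^{-1}(C')$ by the regular section $w\mapsto w-(g|_C)^{-1}(g(w))$ of $\mathcal K$.

\subsection{Degenerating $R$ along a flag}\label{sec:rees}
Fix a type $\dd$. Let $t_1,\dots,t_{k-1}$ be coordinates on $\C^{k-1}$, and put $\tau_j=t_1\cdots t_{j-1}$. On $\Fl_\dd\times\C^{k-1}$ consider the subsheaves
$$\tilde F_j=\tau_1F_1+\dots+\tau_jF_j\subset R\otimes\OO,\qquad\tilde R=\tilde F_k .$$
Locally on $\Fl_\dd$ choose a graded splitting $F_j=I_1\oplus\dots\oplus I_j$. Then $\tilde F_j=\oplus_{p\le j}\tau_pI_p$, so the $\tilde F_j$ form a flag of subbundles of the vector bundle $\tilde R$.

Let $S=(\C^*)^k$, with basic characters $z_1,\dots,z_k$. We let it act trivially on $\Fl_\dd$, on $\C^{k-1}$ with weights $z_j-z_{j+1}$, and on $R$ with weight $z_1$. The equivariant Chern roots of $(\tilde F_j/\tilde F_{j-1})_i$ are then $\A_{ji}$.

Let $\Rep(\tilde R)=\oplus_{a:i\to i'}\Hom(\tilde R_i,\tilde R_{i'})$, let $\mathcal P$ be the subbundle of maps preserving the flag, and let $\NN=\Rep(\tilde R)/\mathcal P$. We have $\eu(\NN)=B_\dd$. Where all $t_j\ne0$ we have $\tilde R=R$, so $\phi$ is an invariant section of $\Rep(\tilde R)$ there. If $\phi_{lj}:I_j\to I_l$ are the blocks of $\phi$, this section has blocks $\phi_{lj}\tau_j/\tau_l$. Let $C_\dd\subset\NN$ be the closure of the graph of the induced section of $\NN$, and define
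$$\sigma_\dd=[C_\dd]\in H_S^*(\NN)=H^*(\Fl_\dd)[z_1,\dots,z_k].$$
The blocks with $l\le j$ are regular for all $t$. Therefore the closure $\hat C_\dd$ of the graph in $\Rep(\tilde R)$ maps isomorphically onto $C_\dd$, and $(*)$ gives
\begin{equation}\label{eq:hat}
[\hat C_\dd]=\eu(\mathcal P)\,\sigma_\dd .
\end{equation}

\begin{lemma}\label{lem:merge}
Let $\dd'$ be obtained from $\dd$ by replacing $d_j,d_{j+1}$ by their sum, and let $\rho:\Fl_\dd\to\Fl_{\dd'}$ be the projection. If $z_j$ and $z_{j+1}$ are both set equal to the variable of the merged part, then
$$\sigma_\dd=\rho^*\sigma_{\dd'}\cdot\prod_{a:i\to i'}(\Y_{j+1,i'}-\Y_{ji}).$$
\end{lemma}

\begin{proof}
The substitution is restriction to the subtorus of $S$ that fixes $t_j$. The restricted class can be computed on the slice $t_j=1$. A complementary subtorus identifies the part of $C_\dd$ over $t_j\ne0$ with the product of $\C^*$ and its slice. Hence the slice of $C_\dd$ is the closure of the graph over $t_j=1$, and it represents the restricted class.

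On the slice $\tau_j=\tau_{j+1}$, so $\tilde R$ is pulled back from the type $\dd'$. The bundle $\NN$ surjects onto the pull-back of the corresponding bundle for $\dd'$, and the kernel is the block $(j+1,j)$. This block of our section is regular on the slice. So the slice of $C_\dd$ maps isomorphically onto the pull-back of $C_{\dd'}$, and $(*)$ applies.
\end{proof}

\subsection{Comparison with the Segre class}\label{sec:sigma}
The variety $C_\dd$ is affine over $\Fl_\dd$. Its algebra $\mathcal A\subset\OO[t^{\pm1}]$ is locally generated by the $t_j$ and by the entries of the matrices $\phi_{lj}t^{-v_{jl}}$, $j<l$. The ideal $J_{jl}$ is generated by the entries of the $\phi_{l'j'}$ with $j'\le j$ and $l'\ge l$. Hence
\begin{equation}\label{eq:A}
\mathcal A=\bigoplus_{\nu\in\Z^{k-1}}J(\nu)\,t^{-\nu}.
\end{equation}
We give $t^{-\nu}$ multidegree $\nu$. Its $S$-weight is $-\ell_\nu$.

\begin{proposition}\label{prop:segre}
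We have $s_\dd(R)=\sigma_\dd/(B_\dd L_\dd)$.
\end{proposition}

\begin{proof}
{\em Step 1.} To a multigraded $\OO$-module $\mathcal G=\oplus\mathcal G_\nu$ with coherent pieces attach the formal series $\sum[\mathcal G_\nu]q^\nu$ over $K(\Fl_\dd)$. Suppose it becomes a Laurent polynomial after multiplication by finitely many factors $\sum_p(-1)^p[\wedge^p\mathcal U]q^{p\nu}$, where $\mathcal U$ is a vector bundle and $\nu\ne0$. In the resulting fraction apply the Chern character and substitute $q^\nu=\exp(-\ell_\nu)$. We obtain a series $\chi(\mathcal G)$ of homogeneous elements of $H^*(\Fl_\dd)\otimes\mathbb Q(z)$, with degrees bounded below. It is independent of the factors used, and additive on finite direct sums.

Let $\mathcal G$ come from an equivariant coherent sheaf on the total space of a vector bundle $\mathcal W\to\Fl_\dd$ with nonzero weights. The Koszul complex of the zero section shows that $\chi(\mathcal G)$ is the Chern character of the sheaf divided by that of $\sum(-1)^p\wedge^p\mathcal W^*$. The Chern character of a sheaf begins with the class of its support cycle. So if the support has dimension $\dim\Fl_\dd+r$, then $\chi(\mathcal G)$ begins in degree $-r$, with the class of this cycle divided by $\eu(\mathcal W)$.

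The same argument applies on the total space of $\NN$. There $\Fl_\dd$ is the zero scheme of the tautological section of $\NN\oplus\C^{k-1}$, a bundle filtered by pull-backs from $\Fl_\dd$. Thus the part of degree $1-k$ of $\chi(\mathcal A)$ is $\sigma_\dd/(B_\dd L_\dd)$.

{\em Step 2.} We have $J_{pl}\subset J_{j,j+1}$ for $p\le j<l$. So $J(\nu)\ne0$ exactly when $\nu_j\le0$ for all $j$ with $J_{j,j+1}=0$. This region is a union of cones of $\Sigma$. For a cone $\gamma$ in it, let $\mathcal A_\gamma$ be the part of \eqref{eq:A} with $\nu\in\gamma$. Let $\mathcal A_\gamma^\circ\subset\mathcal A_\gamma$ be the ideal given by the $\nu$ in the relative interior of $\gamma$, and let $\mathcal R_\gamma$ be the subalgebra generated by the $J(\mu)t^{-\mu}$ for the rays $\mu$ of $\gamma$.

We claim that $\mathcal A_\gamma$ is finite over $\mathcal R_\gamma$. By Gordan's lemma it is locally generated by finitely many monomials in the generators of $\mathcal A$. It is enough to show that each such monomial has a power in $\mathcal R_\gamma$. Let $\nu$ be its multidegree, and let $\gamma'$ be the face of $\gamma$ having $\nu$ in its relative interior. The exponent vector lies in the polyhedron of nonnegative vectors of multidegree $\nu$. So it is a rational convex combination of vertices, plus a nonnegative vector of multidegree $0$.

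A vertex involves generators with linearly independent multidegrees. The cone spanned by these multidegrees contains $\nu$, hence it contains $\gamma'$, by the choice of $\Sigma$. Each ray $\mu$ of $\gamma'$ is therefore a nonnegative combination of them. The coefficients are integers, because the matrix with columns $v_{jl}$ and $-\epsilon_j$ is totally unimodular (up to signs of columns it is an interval matrix). Thus the vertex is a nonnegative rational combination of exponent vectors of monomials whose multidegrees are rays of $\gamma$. Clearing denominators proves the claim.

{\em Step 3.} By Step 2, $\mathcal A^\circ_\gamma$ is a coherent sheaf on $\operatorname{Spec}\mathcal R_\gamma$, a variety of dimension $\dim\Fl_\dd+\dim\gamma$. For a maximal cone its rank is $|\det\gamma|$, as one sees over the generic point of $\Fl_\dd$. Choose vector bundles $\mathcal U_\mu$ surjecting onto $J(\mu)$. They embed $\operatorname{Spec}\mathcal R_\gamma$ in $\mathcal W=\oplus\,\mathcal U_\mu^*$, where $\mathcal U_\mu^*$ has weight $\ell_\mu$. The subbundle $\oplus\,\OO(H_\mu)\subset\pi^*\mathcal W$ maps properly and birationally onto it. So its class is $\eu(\mathcal W)\,\pi_*\prod_\mu(\ell_\mu+H_\mu)^{-1}$.

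Now take the part of degree $1-k$ in $\chi(\mathcal A)=\sum_\gamma\chi(\mathcal A_\gamma^\circ)$. By Step 1 only the maximal cones contribute, and they give \eqref{eq:s}.
\end{proof}

In particular $s_\dd(R)$ is independent of the choices. Let $\psi_{lj}$ be the fiber coordinates of $\NN$. On $C_\dd$ we have
\begin{equation}\label{eq:eqs}
t^{v_{jl}}\psi_{lj}=\phi_{lj}\qquad(j<l).
\end{equation}
If $\Fl_\dd(R)$ is empty, then $C_\dd$ misses $t=0$, and so $\sigma_\dd=0$ and $s_\dd(R)=0$.

Remark \ref{rem:stable} follows as well. The algebra $\mathcal A$ is generated over $\OO[t]$ by the entries of the $\phi_a$ in a graded frame of $\tilde R$. So it contains the entries of every element of the image of the path algebra, and depends only on this image. Integrality holds because $\sigma_\dd/(B_\dd L_\dd)$ has an integral expansion.

\subsection{Localization on complete collineations}
Let $w=(b_1,\dots,b_n)$ be an ordering of $\mathcal B$. Let $\dd(w)$ be the type whose $j$th part is the unit vector $\mathbf 1_{i(b_j)}$. Whenever $F_j/F_{j-1}$ is a line bundle, we write $y_j$ for its first Chern class. Put
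\begin{equation}\label{eq:kappa}
\kappa(w)=\frac{\prod_{j\le l}\prod_{a:i(b_l)\to i(b_j)}(x_{b_j}-x_{b_l})}{\prod_{j<l,\ i(b_j)=i(b_l)}(x_{b_j}-x_{b_l})}.
\end{equation}

\begin{proposition}\label{prop:loc}
We have
$$[\Om_R]=\sum_w\kappa(w)\int_{\Fl_{\dd(w)}}\frac{z_1^{h-1}\sigma_{\dd(w)}}{L_{\dd(w)}}\bigg|_{z_j=x_{b_j}-y_j}.$$
\end{proposition}

\begin{proof}
Let $X\subset\prod_{j=1}^n\PP\Hom(\wedge^jE,\wedge^jR)$ be the closure of the set of points $([\wedge^jf])_j$, where $f:E\to R$ is a graded isomorphism. Let $\xi$ be the hyperplane class of the first factor. Let $Z\subset X\times V$ be the closure of the graph $Z^\circ$ of the map $[f]\mapsto f^{-1}\phi f$.

{\em Step 1: push-forward.} The variety $Z$ projects properly onto $\Om_R$. The fiber of $Z^\circ$ over $N\in\Omega_R$ is a dense open subset of the linear space $\PP\Hom_Q(N,R)\cong\PP^{h-1}$. By homogeneity, the smaller-dimensional set $Z\setminus Z^\circ$ meets the fiber in dimension less than $h-1$. So $\xi^{h-1}$ has degree one on the fiber, and
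\begin{equation}\label{eq:push}
[\Om_R]=\int_X\xi^{h-1}[Z].
\end{equation}
Here we identify $H_T^*(X\times V)$ with $H_T^*(X)$.

{\em Step 2: charts.} We recall the classical charts of $X$. Take an ordering $w$, and an ordering of a fixed graded basis of $R$ with the same sequence of vertices. Let $U^-$ and $U$ be the groups of graded lower and upper unitriangular matrices, and let $\tau=\operatorname{diag}(\tau_1,\dots,\tau_n)$. Consider the map
$$U^-\times\C^{n-1}\times U\to X,\qquad (u^-,t,u)\mapsto([g_j])_j,\qquad g_j=\frac{\wedge^j(u^-\tau u)}{\tau_1\cdots\tau_j}.$$
The diagonal matrix $\wedge^j\tau/(\tau_1\cdots\tau_j)$ has monomials in $t$ as entries. The first is $1$, and the one indexed by $\{1,\dots,j-1,j+1\}$ is $t_j$. So the map is defined for all $t$, and it lands in the affine open set where the first entry of each $g_j$ is nonzero. On this set it has a left inverse: the first columns of the $g_j$ contain the entries of $u^-$, the first rows contain those of $u$, and then one recovers $t$. Hence it is a closed embedding into this open set, and by dimension its image is an open subset of $X$.

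These charts cover $X$. Indeed, each point of $X$ is the limit of a graded isomorphism $f$ over $\C((\varepsilon))$. Perform Gaussian elimination, always choosing a pivot of least order. For suitable orderings of the bases this gives $f=u^-\operatorname{diag}(f_1,\dots,f_n)\,u$, where $u^-$, $u$ and the $f_{j+1}/f_j$ are regular at $\varepsilon=0$. In particular $X$ is smooth.

{\em Step 3: fixed points.} Fix $w$ and put $\dd=\dd(w)$. Let $W$ be the space of triples $(F_\bullet,t,\theta)$, where $(F_\bullet,t)\in\Fl_\dd\times\C^{n-1}$ and $\theta$ is a graded isomorphism from $E$ to the fiber of $\tilde R$ with $\theta(b_j)\in\tilde F_j$ for all $j$. The group $S\times T$ acts on $W$, and $S$ acts freely.

Over an open cell $U^-\subset\Fl_\dd$ the columns of $u^-\tau$ form a frame of $\tilde R$. In this frame $\theta$ is upper triangular, and $S$ scales its rows. So over this cell $W/S=U^-\times\C^{n-1}\times U$. Composing $\theta$ with $\tilde R\to R$ thus defines a map $W/S\to X$, given over each cell by a chart of Step 2. It is injective, since $g_j(b_1\wedge\dots\wedge b_j)$ spans $\wedge^jF_j$. Hence $X_w=W/S$ is an open subset of $X$, and these subsets cover $X$.

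In a chart, $T$ acts trivially on $u^-$ and with nonzero weights on the coordinates $t$ and $u$. So the fixed locus in $X_w$ is given by $t=0$, $u=1$, and it maps isomorphically onto $\Fl_\dd$. At such a fixed point $g_j$ kills every basic wedge except $b_1\wedge\dots\wedge b_j$. Therefore different orderings $w$ give different fixed components.

We compute in $H_T^*(X_w)=H^*_{S\times T}(W)$. The map $\theta$ identifies $\C b_j$ with $\tilde F_j/\tilde F_{j-1}$, so $x_{b_j}=z_j+y_j$. The composition $E\to\tilde R\to R$ is equivariant and nowhere zero, and $S$ acts on $R$ with weight $z_1$; so $\xi=z_1$. The normal bundle of the fixed component is the relative tangent bundle of $X_w\to\Fl_\dd$. Since $W$ is a torsor over $\Fl_\dd\times\C^{n-1}$ for the graded upper triangular automorphisms of $E$, its Euler class is $L_\dd$ times the denominator of \eqref{eq:kappa}.

{\em Step 4: the class of $Z$.} The map $W\times V\to\Rep(\tilde R)$ sending $(F_\bullet,t,\theta,N)$ to $\theta N\theta^{-1}$ is smooth. The preimage of $\hat C_\dd$ coincides with the preimage of $Z$ in $W\times V$: they agree where all $t_j\ne0$, and both are closures of that part. By \eqref{eq:hat}, the restriction of $[Z]$ to $X_w$ is $\eu(\mathcal P)\sigma_\dd$. Finally, $\eu(\mathcal P)$ is the numerator of \eqref{eq:kappa}. The proposition now follows by applying the Atiyah--Bott--Berline--Vergne localization formula to \eqref{eq:push}.
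\end{proof}

\subsection{From the fixed point sum to iterated residues}\label{sec:tele}
By Proposition \ref{prop:segre}, it remains to show that
\begin{equation}\label{eq:sigmaform}
\sum_\dd\Res\int_{\Fl_\dd}\frac{z_1^{h-1}\sigma_\dd}{L_\dd}\cdot\frac{D_\dd}{B_\dd}\,\Psi_\dd,
\end{equation}
summed over all types, equals the sum in Proposition \ref{prop:loc}. We may take the $x_b$ to be distinct complex numbers. Classes of positive degree on $\Fl_\dd$ are nilpotent, so the integrand has poles only along $z_j=x_b$ and $z_j=z_l$. Then $\Res$ is the normalized integral over circles with $\max|x_b|<|z_1|<\dots<|z_k|$.

Let $\beta=(b_1,\dots,b_p)$ be a sequence of distinct elements of $\mathcal B$. Define $\Psi_i^\beta$ by deleting all factors $u-x_{b_j}$, $j\le p$, from the numerator and the denominator of \eqref{eq:Psi}. For $c\in\mathcal B_i$ not in $\beta$ we have
\begin{equation}\label{eq:remove}
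\Psi^\beta_{i'}(u)=\Psi_{i'}^{\beta c}(u)\,(u-x_c)^{\#\{a:i\to i'\}-\delta_{ii'}} .
\end{equation}
Define $\kappa(\emptyset)=1$ and $\kappa(\beta c)=\kappa(\beta)\res_{u=x_c}\Psi_i^\beta(u)$. For orderings of all of $\mathcal B$ this agrees with \eqref{eq:kappa}.

Let $K_{jl}$ be the factor of $D_\dd/B_\dd$ belonging to the pair $j<l$. For a type $\dd$ that begins with $\mathbf 1_{i(b_1)},\dots,\mathbf 1_{i(b_p)}$, define a function of $z_{p+1},\dots,z_k$ by
$$G(\beta,\dd)=\kappa(\beta)\,\frac{z_1^{h-1}\sigma_\dd}{L_\dd}\bigg|_{z_j=x_{b_j}-y_j\ (j\le p)}\ \prod_{p<j<l}K_{jl}\ \prod_{j>p}\prod_i\prod_{u\in\A_{ji}}\Psi_i^\beta(u).$$
For $p<n$ put
$$\Theta_p=\sum_{\beta,\dd}\ \sum_{c\notin\beta}\ \Res_{z_{p+2},\dots,z_k}\ \res_{z_{p+1}=x_c}\int_{\Fl_\dd}G(\beta,\dd),$$
where $\beta$ has length $p$ and the variables $z_{p+2},\dots,z_k$ stay on their circles. Put $\Theta_n=\sum_w\int G(w,\dd(w))$. Then $\Theta_0$ is \eqref{eq:sigmaform}, and $\Theta_n=[\Om_R]$ by Proposition \ref{prop:loc}. The next lemma therefore completes the proof of Theorem \ref{thm:main}.

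\begin{lemma}\label{lem:tele}
We have $\Theta_p=\Theta_{p+1}$ for $0\le p<n$.
\end{lemma}

\begin{proof}
Fix $\beta$ and $c$, and let $i=i(c)$. If the part number $p+1$ of a type vanishes at the vertex $i$, there is no pole at $z_{p+1}=x_c$. The other types fall into two classes.

First let $d_{p+1}=\mathbf 1_i$. Taking the residue amounts to substituting $z_{p+1}=x_c-y_{p+1}$. By \eqref{eq:remove}, the factors $K_{p+1,l}$ then turn $\Psi^\beta$ into $\Psi^{\beta c}$. So the residue of $G(\beta,\dd)$ is $G(\beta c,\dd)$. If $p+1=n$, there are no other types and we are done.

Otherwise we integrate next in $z_{p+2}$. Inside its circle $G(\beta c,\dd)$ has poles at the $x_{c'}$ with $c'\notin\beta c$, and these give exactly the terms of $\Theta_{p+1}$. The only other pole is at $x_c$, and it comes from the factor $z_{p+1}-z_{p+2}$ of $L_\dd$. The residue there is $-G'$, where
$$G'=\big((z_{p+1}-z_{p+2})\,G(\beta c,\dd)\big)\big|_{z_{p+2}=z_{p+1}=x_c-y_{p+1}}.$$

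The second class consists of the types $\dd'$ for which $d'_{p+1}$ is nonzero at $i$ and different from $\mathbf 1_i$. Merging $d_{p+1}$ and $d_{p+2}$ is a bijection $\dd\mapsto\dd'$ from the first class to the second. We show that $\dd'$ contributes $\int_{\Fl_\dd}G'$, which cancels the extra term.

Write $z$ for the variable of the merged part, and $\Y'$ for its Chern roots at the vertex $i$. Then
$$G(\beta,\dd')=\frac{g(z)}{\prod_{y\in\Y'}(z+y-x_c)},$$
with $g$ holomorphic at $x_c$. The map $\rho:\Fl_\dd\to\Fl_{\dd'}$ is the bundle of lines in the vector bundle with Chern roots $\Y'$, and its hyperplane class is $-y_{p+1}$. The Gysin formula for a projective bundle gives
\begin{equation}\label{eq:gysin}
\res_{z=x_c}G(\beta,\dd')=\rho_*\,g(x_c-y_{p+1}).
\end{equation}
After the substitution $z=x_c-y_{p+1}$, the merged alphabets consist of the letter $x_c$ and of the alphabets $\A_{p+2,i'}$ with $z_{p+2}=z$. The letter $x_c$ turns $\kappa(\beta)$ into $\kappa(\beta c)$. Through the factors $K$ it also turns $\Psi^\beta$ into $\Psi^{\beta c}$ in all later parts, as before. By \eqref{eq:remove}, the Chern factors of the remaining letters contribute
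$$\prod_{i'}\prod_{u\in\A_{p+2,i'}}\Psi_{i'}^{\beta c}(u)\cdot\prod_{a:i\to i'}(\Y_{p+2,i'}-\Y_{p+1,i})$$
to $g$. By Lemma \ref{lem:merge}, the last product turns $\rho^*\sigma_{\dd'}$ into $\sigma_\dd$. Finally, $L_{\dd'}$ is $L_\dd$ with the factor $z_{p+1}-z_{p+2}$ omitted. Hence $g(x_c-y_{p+1})=G'$, as required.
\end{proof}

\subsection{Proof of Corollary \ref{cor:small}}
Let $\NN^0$ be defined like $\NN$, but with $R$ and $F_\bullet$ in place of $\tilde R$ and $\tilde F_\bullet$. Its Euler class is $B_\dd|_{z=0}$. The identification of the two bundles where all $t_j\ne0$ extends to a map $\NN\to\NN^0$, which locally multiplies the block $(l,j)$ by $t^{v_{jl}}$. So the equations \eqref{eq:eqs} define the zero scheme $C'$ of an invariant section of $\NN^0$ on the total space of $\NN$. Every component of $C'$ has dimension at least $\dim\Fl_\dd+k-1$. Where all $t_j\ne0$, the scheme $C'$ is the graph of $\phi$.

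Consider the locus where a given set of $r\ge1$ coordinates $t_j$ vanish and the others do not. Keeping only the corresponding $F_j$ gives a flag of a type $\dd'$ with $r+1$ parts. On this locus, \eqref{eq:eqs} says that this coarser flag is a filtration. It leaves free the blocks of $\psi$ between different parts of $\dd'$, and determines the other blocks. So this part of $C'$ has dimension
$$\Big(\dim\Fl_{\dd'}(R)-\sum_{j<l}\langle d'_j,d'_l\rangle\Big)+\dim\Fl_\dd+k-1-r .$$
By assumption the bracket is at most $r-1$. Hence this locus contains no component of $C'$, and $\sigma_\dd=[C']=B_\dd|_{z=0}$. Now apply Proposition \ref{prop:segre}.\qed

\subsection{Proof of Proposition \ref{prop:sum}}
Consider pairs consisting of $N\in V$ and a chain of subrepresentations $N=N^1\supset\dots\supset N^{s+1}=0$ with $N^p/N^{p+1}\in\Om_{R^p}$. They form an irreducible variety, proper over $V$. On the dense open set where all $N^p/N^{p+1}\cong R^p$, the Ext condition gives $N\cong R$, and the Hom condition shows that $N$ determines the chain. So this variety maps birationally onto $\Om_R$. Localization on the flag variety gives
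$$[\Om_R]=\sum\ \prod_p[\Om_{R^p}](x^p)\prod_{p<q}\frac{\prod_{a:i\to i'}(x^p_{i'}-x^q_i)}{\prod_i(x^p_i-x^q_i)}.$$
The sum is over all divisions of the Chern roots of each $\E_i$ into alphabets $x_i^p$ of size $\dim R_i^p$.

To compare this with the iterated residue, integrate the alphabets in increasing order. Suppose the earlier variables have been replaced by the roots indexed by a sequence $\beta$. By \eqref{eq:remove}, their interference with $\U_{pi}$ turns $\Psi_i$ into $\Psi_i^\beta$. The variables of $\U_{pi}$ therefore have simple poles at the unused roots of $\E_i$, and $\delta$ forces them to take distinct values. Summing over the orderings of these values, and using
$$\sum_{\text{orderings}}\frac{\delta(u_1,\dots,u_r)}{\prod_{j\ne l}(u_j-u_l)}=1,$$
we obtain the sum above.\qed

\section{Grothendieck classes}

For an invariant subvariety $Y$ of a smooth variety, let $\{Y\}$ be the equivariant Chern character of the K-theoretic push-forward of the structure sheaf of an equivariant resolution of $Y$. It is independent of the resolution. If $Y$ has rational singularities, it is the Chern character of $\OO_Y$. Put $\vartheta(u)=1-\exp(-u)$. A superscript $\vartheta$ on a product or quotient of linear factors means that $\vartheta$ is applied to each factor.

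\begin{theorem}\label{thm:K}
For every finite quiver and every nonzero representation $R$ we have
$$\{\Om_R\}=\sum_\dd\oint\frac{dz_1\cdots dz_k}{(2\pi\sqrt{-1})^k}\int_{\Fl_\dd}\operatorname{td}(\Fl_\dd)\,
\frac{\{C_\dd\}}{B_\dd^\vartheta L_\dd^\vartheta}\,D_\dd^\vartheta\,\Psi_\dd^\vartheta,$$
where the contour consists of circles with $\max|x_b|<|z_1|<\dots<|z_k|<1$.
\end{theorem}

\begin{proof}
We follow Section \ref{sec:proof}, with $\{C_\dd\}$ in place of $\sigma_\dd$. The operation $\{\cdot\}$ commutes with smooth pull-back. Observation $(*)$ holds with $\eu(\mathcal K)^\vartheta$, by the Koszul complex of the same section over a resolution of $C'$. Hence \eqref{eq:hat} and Lemma \ref{lem:merge} hold with $\vartheta$ applied to the Euler classes.

Choose an equivariant resolution of $\Om_R$ on which the subspaces $\Hom_Q(N,R)\subset\Hom(E,R)$, $N\in\Omega_R$, extend to a subbundle. Its projectivization is equivariantly birational to $Z$ over $\Om_R$. So the structure sheaf of a resolution of $Z$ pushes forward to the class defining $\{\Om_R\}$. This replaces \eqref{eq:push}, with no factor $\xi^{h-1}$. Localization in K-theory and Riemann--Roch on $\Fl_{\dd(w)}$ then give Proposition \ref{prop:loc} with $\kappa^\vartheta$, $L^\vartheta$ and the Todd class, and without $z_1^{h-1}$.

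In the disc $|u|<2$ the function $\vartheta$ vanishes only at $0$, and $\vartheta'(0)=1$. So the poles in Section \ref{sec:tele} are unchanged, and the residue of $1/\vartheta(z_{p+1}-z_{p+2})$ in $z_{p+2}$ is still $-1$. In \eqref{eq:gysin}, applying $\vartheta$ to the denominators inserts the relative Todd class of $\rho$ under $\rho_*$, by the Euler sequence. This turns $\operatorname{td}(\Fl_{\dd'})$ into $\operatorname{td}(\Fl_\dd)$. All other steps in the proof of Lemma \ref{lem:tele} match linear factors one by one, so they remain valid.
\end{proof}

\section{On the role of Segre classes}

One may ask for a formula for all orbits that needs no Segre classes. The next theorem shows that any such formula would itself compute the Segre numbers of all projective schemes. It is in the spirit of Reineke's theorem that every projective variety is a quiver Grassmannian \cite{Re3}.

Let $Q$ have $r$ arrows from $0$ to $1$ and $m$ arrows from $1$ to $2$, and let $e=(1,r,e_2)$. Consider triples $(N,v_0,v_1)\in V\times E_0\times E_1$ such that $v_0$ and $v_1$ generate $N$. The group $\Gamma$ acts freely on them. The quotient $\mathcal X$ is a framed moduli space \cite{Re2}: it is the Grassmann bundle of rank $e_2$ quotients $\E_2$ of $\E_1^{\oplus m}$, over the space $\PP^r$ of rank $r$ quotients $\E_1$ of $\C^{r+1}$. Quiver polynomials can be evaluated on the tautological bundles of $\mathcal X$.

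\begin{theorem}\label{thm:univ}
Let $Y\subsetneq\PP^{r-1}$ be a nonempty closed subscheme, and regard $\PP^{r-1}$ as a hyperplane in $\PP^r$. For suitable $m$ and $e_2$ there is a representation $R$ with $h=1$ such that, for $1\le c\le r$,
$$\deg s^c(Y,\PP^r)=-\int_{\mathcal X}[\Om_R]\ c_1(\E_1)^{r-c}\big(c_1(\E_2)-e_2\,c_1(\E_1)\big)^c .$$
\end{theorem}

\begin{proof}
For large $d$, Castelnuovo--Mumford regularity gives a linear presentation
$$\OO(-1)^{\oplus m}\to\OO^{\oplus e_2}\to\OO_Y(d)\to0$$
on $\PP^{r-1}$. Its columns are linear maps $A_1,\dots,A_m:\C^r\to\C^{e_2}$. Their images span $\C^{e_2}$, because $\OO_Y(d)$ does not surject onto $\OO$. Define $R$ by putting the standard basis vectors of $\C^r$ on the first $r$ arrows, and the $A_j$ on the others. Then $R_0=\C$ generates $R$, so $h=1$.

The class $[\Om_R]$ on $\mathcal X$ is represented by the subvariety $\mathcal X_R$ where $N\in\Om_R$. A dense open subset of $\mathcal X_R$ consists of the triples $(R,\lambda,v)$ with $\lambda\in\C^*$ and $v\in\C^r$, up to a common scalar. On this subset the projection to $\PP^r$ is $[\lambda:v]$, up to the sign of a coordinate. The bundle $\E_2$ is generated by $m(r+1)$ sections, which on this subset are the columns of
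$$\big(\lambda A_1\ \cdots\ \lambda A_m\ \big|\ A_1v\ \cdots\ A_mv\big).$$
On $\PP^r$ the cokernel of this matrix is $\OO_Y(d)$, with $Y$ in the hyperplane $\lambda=0$. So its maximal minors, which are forms of degree $e_2$, generate the ideal sheaf of $Y$. The corresponding sections generate $\det\E_2$. Hence $\mathcal X_R$ maps birationally onto the graph of the rational map given by the minors, which is the blow-up of $\PP^r$ along $Y$. The exceptional divisor pulls back to the class $H=e_2c_1(\E_1)-c_1(\E_2)$. By \cite[Cor.~4.2.2]{Ful}, the class $s^c(Y,\PP^r)$ is the push-forward of $-(-H)^c$. Since $c_1(\E_1)$ is the hyperplane class, the formula follows.
\end{proof}

\end{document}
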